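\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\aaa}{\mathbf a}
\newcommand{\bbb}{\mathbf b}
\newcommand{\ccc}{\mathbf c}
\newcommand{\eee}{\mathbf e}
\newcommand{\ttt}{\mathbf t}
\newcommand{\uuu}{\mathbf u}
\newcommand{\vvv}{\mathbf v}
\newcommand{\www}{\mathbf w}
\newcommand{\xxx}{\mathbf x}
\newcommand{\zzz}{\mathbf z}
\newcommand{\Char}{\mathbf{Char}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Nm}{Nm}

\title{Equidistribution of Gauss sums via Stickelberger's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

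\begin{document}

\begin{abstract}
We give a short proof of Rojas-Le\'on's theorem on the joint equidistribution, over the extensions of a finite field, of Gauss sums attached to monomials in several multiplicative characters. The proof uses neither perverse sheaves nor any form of the Riemann hypothesis over finite fields. Its two inputs are the rationality of the $L$-function of an exponential sum and Stickelberger's formula for the valuation of a Gauss sum.
\end{abstract}

\maketitle

\section{Introduction}

Consider a finite field $k$ with $q=p^f$ elements, $p$ prime, and its extensions $k_m$ of degree $m$ inside an algebraic closure $\bar k$. Put $\psi_m(t)=\exp(2\pi i\,\mathrm{Tr}_{k_m/\mathbb F_p}(t)/p)$. The Gauss sum of a character $\chi$ of $k_m^\times$ and its normalization are
$$
G_m(\chi)=-\sum_{t\in k_m^\times}\chi(t)\psi_m(t),\qquad g_m(\chi)=q^{-m/2}G_m(\chi).
$$
Thus $G_m(\mathbf 1)=1$, while for $\chi\neq\mathbf 1$
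\begin{equation}\label{elem}
|g_m(\chi)|=1,\qquad g_m(\chi)^{-1}=\chi(-1)g_m(\overline\chi).
\end{equation}
Composition with the norm lets us regard a character of $k_m^\times$ as a character of every $k_{md}^\times$. With these identifications, the union of the character groups of all the $k_m^\times$ is denoted by $\Char_k$.

The numbers $g_m(\chi)$, $\chi\ne\mathbf 1$, become equidistributed on the unit circle $S^1$ as the field grows. This follows from Deligne's estimate for Kloosterman sums in several variables \cite[\S1.3.3]{Ka80}. Katz extended the result to tuples of translates $g_m(\eta_i\chi)$ \cite[Theorem 9.5]{Ka88}, and Rojas-Le\'on \cite{RL} to arbitrary monomials in several characters. The purpose of this article is to give a simpler proof of the latter theorem.

Its data are non-zero vectors $\aaa_1,\ldots,\aaa_n\in\ZZ^r$, characters $\eta_1,\ldots,\eta_n$ of $k^\times$, and points $\ttt_1,\ldots,\ttt_n\in(k^\times)^r$. Write $T_m$ for the group of characters $\chi=(\chi_1,\ldots,\chi_r)$ of $(k_m^\times)^r$, and put $\chi^\aaa=\chi_1^{a_1}\cdots\chi_r^{a_r}$. On the subset $S_m\subseteq T_m$ where none of the $\eta_i\chi^{\aaa_i}$ is trivial, define
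$$
\Phi_m(\chi)=\bigl(\chi(\ttt_i)\,g_m(\eta_i\chi^{\aaa_i})\bigr)_{1\le i\le n}\in(S^1)^n.
$$
Factor $\aaa_i=\mu_i\bbb_i$ with $\mu_i\in\ZZ$ and $\bbb_i$ \emph{primitive}, meaning that $\bbb_i$ has coprime coordinates of which the first non-zero one is positive. Finally, in the $\QQ$-vector space with basis $\Char_k$, form the finite sums
$$
\vvv_i=\sum_{\xi^{\mu_i}=\eta_i}\xi .
$$

\begin{theorem}[{\cite[Theorem 1]{RL}}]\label{main}
Assume that the family $(\vvv_i)_{i:\,\bbb_i=\bbb}$ is linearly independent for each primitive $\bbb$. Then, as $m\to\infty$, the points $\Phi_m(\chi)$, $\chi\in S_m$, become equidistributed for the Haar measure of $(S^1)^n$.
\end{theorem}

The proof in \cite{RL} realizes each Weyl sum as a Frobenius trace on a convolution of perverse sheaves on $\Gm^r$. It then applies Gabber and Loeser's classification of hypergeometric objects \cite{GL} and Deligne's theory of weights \cite{De80}. The general equidistribution theorems for Mellin transforms \cite{Ka12,FFK,Zu,BS} also rest on perverse sheaves and weights, and they leave a Tannakian group to be computed. We do not know of an earlier proof that avoids Deligne's Riemann hypothesis, even for the single Gauss sum $g_m(\chi)$.

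Our argument runs as follows. A Weyl sum is essentially the average $W_m$ over $T_m$ of a product $F_m(\chi)$ of normalized Gauss sums. Rationality of its $L$-function and the trivial bound $|W_m|\le1$ leave two possibilities: either $W_m\to0$, or $|W_m|\to1$ exponentially fast. In the second case most values of $F_m$ are exponentially close to each other. But Stickelberger's formula shows that a positive proportion of pairs of values are distinct, and that a typical value has a denominator of size only $e^{O(\sqrt m)}$. The product of the non-zero differences then has too small a norm.

The separate ingredients have precedents. The expression of $W_m$ as an exponential sum is the one used in \cite{Ka88,RL}. The mean square argument of Lemma \ref{dichotomy} is standard, cf.\ \cite[\S2.2]{Ka80}. Yamamoto \cite{Ya} used Stickelberger's theorem to study multiplicative relations among Gauss sums. The fact that, in fixed characteristic, the valuations of Gauss sums tend to be close to half that of the cardinality of the field was exploited by Ulmer \cite{Ul}. Griffon \cite[\S6]{Gr} combined this fact with a norm argument to bound special values of zeta functions of Fermat surfaces from below, and this is the closest precedent we know for Proposition \ref{gap}. Our contribution is to obtain cancellation from such a lower bound.

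Section \ref{tools} states the two results we quote and draws one consequence from each. Section \ref{proof} proves Theorem \ref{main}. Section \ref{uniform}, which is not needed for that theorem, shows that the error term and the version in varying characteristic given in \cite{RL} follow quickly once Deligne's theorem is allowed.

Throughout, $M=q^m-1$ and $\Qb\subset\CC$, and $\Zp$ is the ring of rational numbers with denominator prime to $p$. A \emph{valuation} is an extension $\nu$ to $\Qb$ of the $p$-adic valuation of $\QQ$, so that $\nu(p)=1$.

\section{Power sums and valuations of Gauss sums}\label{tools}

Call a sequence $(W_m)_{m\geq1}$ a \emph{power sum} if
\begin{equation}\label{power}
W_m=\sum_j n_j\alpha_j^m\qquad(m\ge1)
\end{equation}
for finitely many distinct $\alpha_j\in\CC^\times$ and non-zero \emph{integers} $n_j$. The empty sum is allowed.

The first result we quote is the rationality of $L$-functions \cite{Gro} (see also \cite[Sommes trig., \S1]{De77}; the case of zeta functions is due to Dwork \cite{Dw}). We need it in the following form: for a closed subscheme $X$ of $\Gm^N$ over $k$ and characters $\eta_1,\ldots,\eta_N$ of $k^\times$, the sequence
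\begin{equation}\label{expsum}
\Sigma_m(X)=\sum_{\xxx\in X(k_m)}\psi_m(x_1+\cdots+x_N)\,\eta_1(x_1)\cdots\eta_N(x_N)
\end{equation}
is a power sum. This holds for every $X$ and asserts no cancellation.

\begin{lemma}\label{dichotomy}
If the power sum \eqref{power} satisfies $|W_m|\le1$ for all $m$, then either all $|\alpha_j|<1$, or $1-|W_m|^2=O(\theta^m)$ for some $0<\theta<1$.
\end{lemma}

\begin{proof}
Suppose that $R=\max_j|\alpha_j|\ge1$. Expanding the square and summing geometric series gives
$$
\lim_{H\to\infty}\frac1H\sum_{m=1}^H\frac{|W_m|^2}{R^{2m}}=\sum_{|\alpha_j|=R}n_j^2 .
$$
The right side is a positive integer. The left side is at most $1$, and is $0$ if $R>1$. So $R=1$, exactly one $\alpha_j$ lies on the unit circle, and its coefficient is $\pm1$. The other terms of \eqref{power} decay exponentially.
\end{proof}

Given a valuation $\nu$, identify its residue field with $\bar k$. Let $\omega_m$ be the character of $k_m^\times$ that sends $t$ to the $M$-th root of unity reducing to $t$. It generates the character group. Since the norm from $k_{md}$ to $k_m$ raises to the power $(q^{md}-1)/(q^m-1)$, the rule
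\begin{equation}\label{param}
h\longmapsto\omega_m^{-(q^m-1)h}\qquad\text{for any $m$ with }(q^m-1)h\in\ZZ
\end{equation}
defines an isomorphism $\Zp/\ZZ\to\Char_k$.

The second result we quote is Stickelberger's formula \cite[Proposition 6.13]{Wa}. If $s(y)$ is the sum of the digits of $y$ in base $p$, then
\begin{equation}\label{stick}
\nu(g_m(\omega_m^{-y}))=\frac{s(y)}{p-1}-\frac{mf}2\qquad(0\le y<M).
\end{equation}
Counting carries gives $s(y)-s(y-1)=1-(p-1)\nu(y)$, and therefore
\begin{equation}\label{step}
\nu(g_m(\omega_m^{-y}))-\nu(g_m(\omega_m^{-(y-1)}))=\frac1{p-1}-\nu(y)\qquad(0<y<M).
\end{equation}

\begin{lemma}\label{small}
For every valuation $\nu$ we have $\sum_\rho|\nu(g_m(\rho))|\le M\sqrt{mf}$, where $\rho$ runs over the characters of $k_m^\times$.
\end{lemma}

\begin{proof}
Choose $y$ uniformly in $\{0,\ldots,q^m-1\}$. Its $mf$ digits are independent and uniform, so the right side of \eqref{stick} is a sum of $mf$ independent variables of mean zero, each bounded by $1/2$ in absolute value. Its mean square is at most $mf/4$. By Cauchy--Schwarz, the sum in the statement is at most $q^m\sqrt{mf}/2\le M\sqrt{mf}$.
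\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

By Weyl's criterion, it is enough to fix a non-zero $\ccc\in\ZZ^n$ and prove that the average over $S_m$ of
$$
\Phi_m(\chi)^\ccc=\prod_{i=1}^n\bigl(\chi(\ttt_i)g_m(\eta_i\chi^{\aaa_i})\bigr)^{c_i}
$$
tends to $0$. For primitive $\bbb$, the homomorphism $\chi\mapsto\chi^\bbb$ maps $T_m$ onto the character group of $k_m^\times$, which is cyclic of order $M$. Hence, for $\mu\neq0$ and any $\eta$,
\begin{equation}\label{fibres}
\text{each fibre of $\chi\mapsto\eta\chi^{\mu\bbb}$ has at most $|\mu|\,|T_m|/M$ elements.}
\end{equation}
In particular $|T_m\setminus S_m|/|T_m|\le\sum_i|\mu_i|/M$, which tends to $0$.

We first remove the exponents. Form a list of $N=\sum_i|c_i|$ pairs by taking $c_i$ copies of $(\eta_i,\aaa_i)$ if $c_i>0$, and $|c_i|$ copies of $(\overline\eta_i,-\aaa_i)$ if $c_i<0$. Passing from $(\eta_i,\aaa_i)$ to $(\overline\eta_i,-\aaa_i)$ changes the sign of $\mu_i$ and preserves $\bbb_i$ and $\vvv_i$. So the sum of $\sgn(\mu)\vvv$ over the members of the list with a given primitive vector $\bbb$ is
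$$
\sum_{i:\,\bbb_i=\bbb}c_i\sgn(\mu_i)\vvv_i .
$$
By the hypothesis of the theorem, this is non-zero for some $\bbb$. Fix such a $\bbb$, and a character $\xi\in\Char_k$ that occurs in the sum with non-zero coefficient.

For the rest of this section, $(\eta_i,\aaa_i)$ with $\aaa_i=\mu_i\bbb_i$ and $1\le i\le N$ denotes the new list. Our choice of $\bbb$ and $\xi$ says that
\begin{equation}\label{kappa}
\kappa:=\sum_{i\in I}\sgn(\mu_i)\ne0,\qquad\text{where } I=\{i:\ \bbb_i=\bbb,\ \xi^{\mu_i}=\eta_i\}.
\end{equation}
By \eqref{elem} there is a point $\ttt\in(k^\times)^r$, independent of $m$, such that $\Phi_m(\chi)^\ccc=\pm F_m(\chi)$ on $S_m$, where the sign does not depend on $\chi$ and
$$
F_m(\chi)=\chi(\ttt)\prod_{i=1}^Ng_m(\eta_i\chi^{\aaa_i}).
$$
This function is defined on all of $T_m$ and satisfies $0<|F_m|\le1$. It therefore suffices to prove that
$$
W_m:=\frac1{|T_m|}\sum_{\chi\in T_m}F_m(\chi)\longrightarrow0 .
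$$

Expanding the Gauss sums and using orthogonality of characters, we get
\begin{equation}\label{weyl}
W_m=(-1)^Nq^{-mN/2}\,\Sigma_m(X),
\end{equation}
where $X\subseteq\Gm^N$ is defined by the equations $t_l\prod_ix_i^{a_{il}}=1$, $1\le l\le r$. So $(W_m)$ is a power sum bounded by $1$. The next proposition excludes the second alternative of Lemma \ref{dichotomy}. The first alternative gives $W_m\to0$, and with it Theorem \ref{main}.

\begin{proposition}\label{gap}
There is a constant $C$ such that $1-|W_m|^2\ge e^{-C\sqrt m}$ for all large $m$.
\end{proposition}

Condition \eqref{kappa} enters only through the following lemma.

\begin{lemma}\label{distinct}
Let $D_m=\{(\chi,\chi')\in T_m^2: F_m(\chi)\ne F_m(\chi')\}$. There is $\delta>0$ such that $|D_m|\ge\delta|T_m|^2$ for all large $m$.
\end{lemma}

\begin{proof}
We will find many $\chi$ at which a small shift causes a long carry in the exponents of the factors with $i\in I$, and in no others. This changes the valuation of $F_m$.

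Fix a valuation $\nu$, and let $h_i,\tau\in\Zp$ represent $\eta_i,\xi$ under \eqref{param}. For $\xxx\in\ZZ^r$ put $\chi_\xxx=(\omega_m^{-x_1},\ldots,\omega_m^{-x_r})$. Then
$$
\eta_i\chi_\xxx^{\aaa_i}=\omega_m^{-y_i},\qquad y_i=Mh_i+\aaa_i\cdot\xxx\in\ZZ .
$$
Choose a closed box $U\subset(0,1)^r$ of positive volume on which none of the non-constant functions $\uuu\mapsto h_i+\aaa_i\cdot\uuu$ takes an integer value. After changing the $h_i$ by integers, these functions map $U$ into $[\varepsilon,1-\varepsilon]$ for some $\varepsilon>0$. Thus $\varepsilon M\le y_i\le(1-\varepsilon)M$ whenever $\xxx\in MU$.

Next we choose $\zzz\in\Zp^r$ such that
$$
\lambda_i:=\aaa_i\cdot\zzz-h_i\quad\text{is an integer if and only if } i\in I .
$$
To do so, take $\eee\in\ZZ^r$ with $\bbb\cdot\eee=1$. Distinct primitive vectors are not proportional, so there is $\www\in\ZZ^r$ with $\bbb\cdot\www=0$ and $\aaa_i\cdot\www\ne0$ whenever $\bbb_i\ne\bbb$ (for $r=1$, take $\www=0$). Put $\zzz=\tau\eee+\www/\ell$ for a large prime $\ell\neq p$. If $\bbb_i\ne\bbb$, then $\ell$ divides the denominator of $\lambda_i$. If $\bbb_i=\bbb$, then $\lambda_i=\mu_i\tau-h_i$, which is an integer exactly when $\xi^{\mu_i}=\eta_i$.

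Fix an integer $K>\max_i|\lambda_i|$, and put $d_i=K\aaa_i\cdot\eee$ and $J_i=\{j\in\ZZ:-|d_i|<j\le|d_i|\}$. For $i\in I$ we have $d_i=K\mu_i$. So the equation $\lambda_i+j=0$ has exactly one solution $j\in J_i$ if $i\in I$, and none otherwise. For $\xxx\in MU\cap\ZZ^r$ and $\varepsilon M>\max_i|d_i|$, summing \eqref{step} gives
\begin{equation}\label{shift}
\nu(F_m(\chi_{\xxx+K\eee}))-\nu(F_m(\chi_{\xxx-K\eee}))
=\sum_{i=1}^N\sgn(d_i)\sum_{j\in J_i}\Bigl(\frac1{p-1}-\nu(y_i+j)\Bigr).
\end{equation}

Let $L$ be an integer larger than every $\nu(\mu_i)$ and every finite $\nu(\lambda_i+j)$, $j\in J_i$. Suppose that $mf\ge2L$ and that
\begin{equation}\label{class}
\xxx\equiv\zzz+p^L\eee\pmod{p^{2L}} .
\end{equation}
As $M\equiv-1\pmod{p^{2L}}$, we have $y_i+j\equiv\lambda_i+j+p^L\aaa_i\cdot\eee\pmod{p^{2L}}$ in $\Zp$. Hence, for $j\in J_i$,
$$
\nu(y_i+j)=\begin{cases}\nu(\lambda_i+j)&\text{if }\lambda_i+j\ne0,\\ L+\nu(\mu_i)&\text{if }\lambda_i+j=0.\end{cases}
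$$
So \eqref{shift} equals $C_0-\kappa L$, with $C_0$ independent of $L$, $m$ and $\xxx$. Since $\kappa\ne0$, we can fix $L$ so that this is non-zero.

The number of $\xxx\in MU\cap\ZZ^r$ satisfying \eqref{class} is asymptotic to $\mathrm{vol}(U)p^{-2Lr}M^r$. For large $m$ it is therefore at least $2\delta|T_m|$, with $\delta>0$ fixed. These $\xxx$ are distinct modulo $M$. Given $\chi'\in T_m$, for each of them $F_m$ differs from $F_m(\chi')$ at one at least of the two characters $\chi_{\xxx\pm K\eee}$. Each character arises in this way from at most two $\xxx$, so $F_m(\chi)\ne F_m(\chi')$ for at least $\delta|T_m|$ characters $\chi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
Take $m$ large enough for Lemma \ref{distinct}, and consider the non-zero number
$$
\Delta=\prod_{(\chi,\chi')\in D_m}\bigl(F_m(\chi)-F_m(\chi')\bigr).
$$
Let $E$ be the number field generated by $\sqrt q$ and the $p(q-1)$-th roots of unity. Its degree $d$ does not depend on $m$. Any $\sigma\in\mathrm{Gal}(\Qb/E)$ fixes the values of $\psi_m$ and of the $\eta_i$, so $\sigma(F_m(\chi))=F_m(\sigma\circ\chi)$. Thus $\sigma$ permutes the factors of $\Delta$, and $\Delta\in E$. We estimate its norm $\Nm\Delta$ from $E$ to $\QQ$ in two ways.

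For the lower bound, put $B=\sqrt f\,\sum_{i=1}^N|\mu_i|$. By \eqref{fibres} and Lemma \ref{small}, every valuation $\nu$ satisfies
$$
\sum_{\chi\in T_m}|\nu(F_m(\chi))|\le B\sqrt m\,|T_m| .
$$
Since $\nu(a-b)\ge-|\nu(a)|-|\nu(b)|$, it follows that
$$
\nu(\Delta)\ge-2B\sqrt m\,|T_m|^2\ge-2B\delta^{-1}\sqrt m\,|D_m| .
$$
The same bound holds for the conjugates of $\Delta$, because $\nu\circ\sigma$ is again a valuation for every automorphism $\sigma$ of $\Qb$. Gauss sums are algebraic integers, so $\Nm\Delta$ is a non-zero element of $\ZZ[1/p]$. Hence
\begin{equation}\label{lower}
|\Nm\Delta|\ge p^{\nu(\Nm\Delta)}\ge p^{-2dB\delta^{-1}\sqrt m\,|D_m|}.
\end{equation}

For the upper bound, note that a conjugate of a Gauss sum is a Gauss sum times a root of unity. So all conjugates of $F_m(\chi)$ have absolute value at most $1$, and $|\Nm\Delta|\le2^{(d-1)|D_m|}|\Delta|$. The inequality of arithmetic and geometric means gives
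\begin{align*}
|\Delta|^{2/|D_m|}&\le\frac1{|D_m|}\sum_{\chi,\chi'\in T_m}|F_m(\chi)-F_m(\chi')|^2\\
&=\frac{2|T_m|^2}{|D_m|}\Bigl(\frac1{|T_m|}\sum_{\chi\in T_m}|F_m(\chi)|^2-|W_m|^2\Bigr)\le\frac2\delta\bigl(1-|W_m|^2\bigr).
\end{align*}
Comparing with \eqref{lower}, we obtain
$$
1-|W_m|^2\ge\frac\delta2\,4^{1-d}\,p^{-4dB\delta^{-1}\sqrt m}.
$$
This proves the proposition, and completes the proof of Theorem \ref{main}.
\end{proof}

\section{Uniformity in the field}\label{uniform}

The proof above shows that the Weyl sums decay exponentially in $m$, at an unspecified rate. We now recover the rate $q^{-m/2}$ of \cite[Proposition 2]{RL}, with a constant independent of $k$. Only this section uses Deligne's theorem.

\begin{theorem}\label{rate}
With the notation and hypothesis of Theorem \ref{main}, suppose that the coordinates of all the $\aaa_i$ are at most $A$ in absolute value, and let $\ccc\in\ZZ^n$ be non-zero. There is a constant $C$, depending only on $n$, $r$, $A$ and $\ccc$, such that
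$$
\Bigl|\frac1{|S_m|}\sum_{\chi\in S_m}\Phi_m(\chi)^\ccc\Bigr|\le Cq^{-m/2}
$$
for every $m\ge1$ with $S_m\neq\emptyset$.
\end{theorem}

\begin{proof}
By \eqref{fibres}, the left side is at most $|W_m|+2nA/M$. Let $\mathcal L$ be the rank one $\ell$-adic sheaf on $X$, $\ell\ne p$, whose trace function is the summand of \eqref{expsum}. By \eqref{weyl} and the trace formula, $W_m$ has an expression \eqref{power} in which each $q^{N/2}\alpha_j$ is a Frobenius eigenvalue on some $H^i_c(X_{\bar k},\mathcal L)$, and
$$
\sum_j|n_j|\le\sum_i\dim H^i_c(X_{\bar k},\mathcal L).
$$
By \cite[Theorem 12]{Ka01}, this sum of Betti numbers is bounded, independently of the field and the characters, in terms of $N$ and the number and degrees of the equations of $X$. After clearing denominators, there are $r$ equations, of degree at most $NA$. By \cite[Th\'eor\`eme 3.3.1]{De80}, the absolute value of each eigenvalue is an integral power of $\sqrt q$. We showed in section \ref{proof} that $|\alpha_j|<1$, so in fact $|\alpha_j|\le q^{-1/2}$. Therefore $|W_m|\le q^{-m/2}\sum_j|n_j|$.
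\end{proof}

Taking $m=1$ gives equidistribution along any sequence of finite fields whose cardinalities tend to infinity. The data may vary with the field, provided that $n$, $r$ and $A$ stay fixed and the independence hypothesis holds for each field. This is the result of \cite[\S5]{RL}.

\end{document}
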